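\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ro}[2]{r_{\mathrm{odd}}(#1,#2)}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}

\title{Odd-Ramsey numbers of Hamilton cycles, Hamilton paths\\ and other spanning graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd-Ramsey number $\ro nF$ is the least number of colours in an edge-colouring of $K_n$ under which every copy of $F$ uses some colour an odd number of times. Boyadzhiyska, Das, Lesgourgues and Petrova proved that $\ro n{C_n}=\Theta(\sqrt n)$ for even $n$. We extend their theorem to spanning graphs of bounded degree with linearly many vertices of positive even degree, and show that among these the order $\sqrt n$ occurs only for $2$-factors. For every $2$-factor of large even order we find the exact value. Every other such graph with an even number of edges needs $\Omega(n^{2/3})$ colours, which is best possible, and the presence of a vertex of odd degree forces $\Omega(n)$ colours. In particular, $\ro n{P_n}=\Theta(n)$ for odd $n$, which answers a question of the same authors in the negative.
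\end{abstract}

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{even-coloured} if it has an even number of edges of each colour. The \emph{odd-Ramsey number} $\ro nF$ is the least $r$ for which some $r$-edge-colouring of $K_n$ has no even-coloured copy of $F$. The parameter originates in Alon's work on graph-codes~\cite{Alon}, and is of interest only when $F$ has an even number of edges.

Boyadzhiyska, Das, Lesgourgues and Petrova studied it for complete bipartite graphs~\cite{BDLPbip} and for Hamilton cycles~\cite{BDLP}. The main theorem of~\cite{BDLP} states that, for even $n$,
\begin{equation}\label{eq:old}
\Big(\frac{\sqrt2}{2}+o(1)\Big)\sqrt n\le \ro n{C_n}\le \frac{3\sqrt2}{2}\sqrt n .
\end{equation}
The lower bound is proved in a form covering both parities of $n$: if $r\ge2$ and $n\ge 2r^2+40r^{3/2}$, then every $r$-colouring of $K_n$ has a Hamilton cycle with at most one odd colour class~\cite[Theorem~3.8]{BDLP}. For odd $n$ this gives $\ro n{P_n}=\Omega(\sqrt n)$, where $P_n$ is the Hamilton path. They asked whether the lower constant in~\eqref{eq:old} can be raised to $2$ and, expecting paths to behave like cycles, whether $\ro n{P_n}=O(\sqrt n)$~\cite[Questions~5.1 and~5.2]{BDLP}. Das and Wu~\cite{DW} subsequently made progress on sparser host graphs, and showed that linearly many colours are needed if every Hamilton cycle is to use some colour exactly once.

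In this paper we show that the order $\sqrt n$ in~\eqref{eq:old} depends on every vertex having degree exactly two. The lengths of the cycles play no role, whereas changing the degree of one vertex changes the exponent.

\subsection{Results}

Call an $n$-vertex graph \emph{$(\Delta,\eps)$-admissible} if it has an even number of edges, maximum degree at most $\Delta$, and at least $\eps n$ vertices of positive even degree. Some condition of the last kind is needed: if all degrees are odd, it suffices to colour one spanning star red and all other edges blue. Put
\[
\rho(n)=\min_{t\in\mathbb Z_{\ge0}}\big(2^t+\lceil n/2^t\rceil-1\big).
\]

\begin{theorem}\label{thm:main}
For all $\Delta\ge2$ and $\eps>0$ there is $c>0$ such that the following holds for all sufficiently large $n$ and every $(\Delta,\eps)$-admissible graph $F$ on $n$ vertices.
\begin{enumerate}
\item[(a)] If $F$ is $2$-regular, then $\ro nF=\rho(n)$.
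\item[(b)] If $F$ is not $2$-regular, then $\ro nF> cn^{2/3}$.
\item[(c)] If $F$ has a vertex of odd degree, or at least $n^\eps$ vertices of degree other than two, then $\ro nF> cn$.
\end{enumerate}
\end{theorem}

By (a), the ratio $\ro n{C_n}/\sqrt n$ has lower limit $2$ and upper limit $3\sqrt2/2$ along the even integers. Part (b) is tight when all degrees are even and exactly one differs from two; for example, $\ro n{C_{n-1}}=\Theta(n^{2/3})$ for odd $n$. Part (c) is tight up to the constant whenever $F$ has no isolated vertex. It applies, for instance, to the square of a Hamilton cycle. It also replaces the quadratic hypothesis of~\cite[Theorem~3.8]{BDLP} by a linear one when $n$ is odd.

\begin{corollary}\label{cor:path}
There is $c>0$ such that, for all large $n$, every colouring of $K_n$ with at most $cn$ colours has a Hamilton cycle with exactly one odd colour class if $n$ is odd, and with at most two if $n$ is even. For large odd $n$ we have $cn<\ro n{P_n}\le (n+3)/2$.
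\end{corollary}

Indeed, apply (c) to $P_n$ or to the disjoint union of $P_2$ and $P_{n-2}$, and add one or two edges to close a Hamilton cycle. The upper bound is part of Proposition~\ref{prop:upper}.

\paragraph{Notation.} Colourings are edge-colourings, and an $r$-colouring need not use all $r$ colours. We write $V=V(K_n)$. A \emph{cherry} $xsy$ is a path with \emph{centre} $s$ and \emph{leaves} $x,y$. A function from the edges to an abelian group is extended to subgraphs by summation. We write $4A=A+A+A+A$.

\paragraph{Organisation of the paper.} Section~\ref{sec:upper} contains the constructions. In Section~\ref{sec:factors} we describe the structure of an arbitrary colouring and prove part (a). Parts (b) and (c) are proved in Section~\ref{sec:other}, and Section~\ref{sec:conc} discusses what remains open.

\section{Upper bounds}\label{sec:upper}

The first colouring below is that of~\cite[Proposition~2.1]{BDLP}, and the second is a product version of it. The colouring for paths adapts another construction of the same authors, recorded in~\cite{DW}.

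\begin{proposition}\label{prop:upper}
Let $F$ be a graph on $n\ge3$ vertices.
\begin{enumerate}
\item[(i)] If $F$ is $2$-regular, then $\ro nF\le\rho(n)$.
\item[(ii)] If all degrees are even and exactly $j$ vertices have degree other than two, then $\ro nF=O_j(n^{1-1/(j+2)})$.
\item[(iii)] If $F$ has no isolated vertex, then $\ro nF\le n$. For odd $n$ we have $\ro n{P_n}\le(n+3)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $t$, a vertex $s$, and an injection $x\mapsto(f(x),i(x))$ from $V\setminus\{s\}$ to $\F_2^t\times[\lceil n/2^t\rceil]$. Colour $xy$ with $f(x)+f(y)$. Colour $sx$ with $i(x)$ if $i(x)\ge2$, and with the zero vector otherwise. In an even-coloured copy of $F$, the neighbours $a,b$ of $s$ satisfy $i(a)=i(b)$. The edges avoiding $s$ then form an even-coloured graph, so their colours sum to zero. This sum is $f(a)+f(b)$, contradicting injectivity.

(ii) Let $k=j+1$, and choose $t$ minimal with $2^{t(k+1)}\ge n$. Fix vertices $s_1,\dots,s_k$, label all other vertices by distinct tuples $(f_0(x),\dots,f_k(x))$ of elements of $\F_2^t$, and set $f_l(s_i)=0$. Colour $xy$ with $(f_l(x)+f_l(y))_{l\in[k]}$, colour $s_ix$ with $(i,(f_l(x))_{0\le l\le k,\,l\ne i})$, and give each edge $s_is_{i'}$ its own colour. This uses $O_k(2^{tk})$ colours.

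In an even-coloured copy of $F$, some $s_i$ has degree two. Its two edges have the same colour, so the labels of its neighbours $a,b$ differ exactly in $f_i$. As all degrees are even, the sum of $f_i(u)+f_i(v)$ over all edges $uv$ of the copy is zero. On edges avoiding $s_i$ the summand is determined by the colour, so these edges contribute zero. Hence $f_i(a)=f_i(b)$, a contradiction.

(iii) For the first bound, give each edge at one vertex its own colour, and use one more colour elsewhere. For the second, fix a set $S$ of $(n+1)/2$ vertices. Give the edges from $s\in S$ to $V\setminus S$ the colour $s$, and use one more colour elsewhere. In an even-coloured Hamilton path, each $s\in S$ has zero or two neighbours outside $S$. A maximal subpath inside $S$ has an end with such a neighbour, and is therefore a single vertex with two. This requires $n+1$ edges, a contradiction.
\end{proof}

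\section{Lower bound for $2$-factors}\label{sec:factors}

Sections~\ref{sec:tool} and~\ref{sec:aux} apply to every $(\Delta,\eps)$-admissible graph $F$. We assume that $\eps\le1/100$, that $c$ is small in terms of $\Delta$ and $\eps$, and that $n$ is large. Implicit constants depend only on $\Delta$ and $\eps$. Fix an $r$-colouring $\phi$ of $K_n$ with $r\le cn$, and identify the colours with the standard basis of $\F_2^r$. A subgraph $J$ is then even-coloured exactly when its \emph{weight} $\phi(J)$ is zero.

\subsection{Main tool and proof outline}\label{sec:tool}

Let $D$ be the set of vertices of odd degree in $F$. Choose an even $d\ge2$ such that at least $\eps n/\Delta$ vertices of $F$ have degree $d$. Greedily select $\Omega(n)$ of them at pairwise distance at least four, and call these \emph{sites}. If $|D|\le\eps n/(2\Delta^2)$, we select only vertices with no neighbour in $D$.

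The following gadget replaces the four-cycle switch of~\cite{BDLP}.

\begin{definition}[Switch]
A \emph{switch} is a copy of $K_{2,2d}$ in $K_n$. A bijection $\pi\colon V(F)\to V$ \emph{carries} a switch if it maps two sites to the smaller side and their neighbours to the larger side. For $Y\subseteq V$, let $W(Y)$ be the span of the weights of the switches in $Y$.
\end{definition}

Exchanging the images of the two sites changes the weight of $\pi(F)$ by the weight of the switch. Disjoint switches can be \emph{flipped} in this way independently.

We first remove a set $S$ of only $O(r)$ vertices, so that the remaining set $X$ contains disjoint switches spanning $W(X)$. It then suffices to find a copy of $F$ of weight zero modulo $W(X)$. In this quotient, and up to a translation, each edge $xy$ of $X$ has weight $f(x)+f(y)$ for some function $f$. The weight of a copy therefore depends only on its edges at $S$ and on the images of $D$.

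A vertex of $S$ can be given any even degree other than two at no cost. Degree two is an obstacle only when a certain map is injective, and for $2$-factors this leads to a sumset problem whose answer is $\rho(n)$. If $D\ne\emptyset$, we instead arrange cherries at the vertices of $S$ into a chain whose weight telescopes, and cancel the two remaining terms with vertices of odd degree.

\subsection{Auxiliary results}\label{sec:aux}

We use a form of the matroidal extension of Haxell's theorem~\cite{Haxell} that Christoph, Knierim, Martinsson and Steiner~\cite{CKMS} proved in order to find zero-sum cycles. We include the argument for completeness.

\begin{lemma}[\cite{CKMS}]\label{lem:haxell}
Let $\cH$ be a finite family of nonempty sets of size at most $q$, with repetitions allowed, each having a weight in a vector space. Let $\rk(U)$ be the dimension spanned by the weights of the members disjoint from $U$. If $\rk(U)\ge\rk(\emptyset)-|U|/(2q)$ for every set $U$, then $\cH$ has $\rk(\emptyset)$ pairwise disjoint members with independent weights.
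\end{lemma}

\begin{proof}
A \emph{packing} is a set of disjoint members with independent weights. It is \emph{saturated} if its span is not properly contained in that of another packing. It suffices to show that for every saturated packing $\cM$, in any family, there is a set $U$ with $\rk(U)\le|\cM|-|U|/(2q)$. We use induction on $|\cM|$.

If $\cM$ spans all weights, take $U=\emptyset$. Otherwise let $Q$ be a member whose weight is outside the span. Among packings with this span, choose $\cM$ so that the set $\cM_1$ of its members meeting $Q$ has least size $j$. Saturation gives $j\ge1$, so $U_1=Q\cup\bigcup\cM_1$ has size at most $2qj$.

The packing $\cM\setminus\cM_1$ is saturated among the members avoiding $U_1$. Otherwise a packing of such members with strictly larger span could be extended by members of $\cM_1$ to a packing whose span contains, and hence equals, that of $\cM$. Fewer than $j$ of its members would meet $Q$, a contradiction. Induction applied to $\cM\setminus\cM_1$ now gives a set $U_2$, and we take $U=U_1\cup U_2$.
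\end{proof}

Put $q=4d+4$ and $L=28q$. Let $\gamma(Y)$ be the largest number of colours seen by a vertex in $K_n[Y]$, with $\gamma(\emptyset)=0$. Choose $X\subseteq V$ to minimise
\[
\Phi(X)=|V\setminus X|+L\dim W(X)+L\gamma(X),
\]
and set $S=V\setminus X$, $W=W(X)$ and $\Gamma=\F_2^r/W$. Then $|S|\le\Phi(V)\le2Lr$. Both $\dim W(\cdot)$ and $\gamma$ are monotone, so deleting a set $U$ from $X$ decreases each by at most $|U|/L$.

Part (i) of the next lemma is a linear-algebraic counterpart of~\cite[Lemma~3.3]{BDLP}.

\begin{lemma}\label{lem:structure}
The set $X$ has the following properties.
\begin{enumerate}
\item[(i)] There are $\kappa\in\Gamma$ and $f\colon X\to\Gamma$ with $0\in f(X)$ such that the map $\psi(e)=(\phi(e)+W)+\kappa$ on $E(K_n)$ satisfies $\psi(xy)=f(x)+f(y)$ for all distinct $x,y\in X$.
\item[(ii)] Every fibre of $f$, meaning every nonempty set $f^{-1}(a)$, has at least $L$ vertices.
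\item[(iii)] For every set $U_0$ of at most six vertices, $X\setminus U_0$ contains disjoint switches whose weights form a basis of $W$ and which leave a vertex of every fibre uncovered.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each four-cycle in $X$ is the symmetric difference of two switches in $X$, so has weight in $W$. Thus two triangles sharing an edge, and hence all triangles in $X$, have the same weight $\kappa$ modulo $W$. All triangles in $X$ now have $\psi$-value zero. Fix $x_0\in X$ and take $f(x_0)=0$ and $f(x)=\psi(x_0x)$.

(ii) Let $\alpha\ne X$ be a fibre. For $y\in X\setminus\alpha$ and $x\in X\setminus\{y\}$, the colour of $yx$ determines $f(x)$. Deleting $\alpha$ therefore removes a colour at every remaining vertex, and decreases $\gamma$. Hence $|\alpha|\ge L$.

(iii) Let $\cH$ consist of the subsets of $X\setminus U_0$ formed by a switch and one additional vertex from each fibre that it meets, weighted by the weight of the switch. These sets have size at most $q$. Given $U$, let $U'$ be the union of $U\cup U_0$ and all fibres at least half of which lies in $U\cup U_0$. Then $|U'|\le2|U|+12$. By (ii), every switch in $X\setminus U'$ extends to a member of $\cH$ avoiding $U$. Hence
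\[
\rk(U)\ge\dim W-\lfloor(2|U|+12)/L\rfloor\ge\dim W-|U|/(2q).
\]
In particular $\rk(\emptyset)=\dim W$, and Lemma~\ref{lem:haxell} applies.
\end{proof}

We call a family as in (iii) a \emph{switch basis}. It covers $O(r)$ vertices. Since $F$ has an even number of edges, $\psi(\pi(F))=0$ means that $\phi(\pi(F))\in W$. Flipping suitable switches shows that
\begin{equation}\label{eq:flip}
\text{if $\pi$ carries a switch basis and $\psi(\pi(F))=0$, then there is an even-coloured copy of $F$.}
\end{equation}

Let $A=f(X)$ and let $C=\{\psi(e):e\in E(K_n)\}$. By (i) and (ii),
\[
A\subseteq A+A\subseteq C,\qquad |C|\le r.
\]
The \emph{defect} of an edge $e$ is $\partial(e)=\psi(e)+\sum_{x\in e\cap X}f(x)$. Edges inside $X$ have defect zero. From now on, stars and cherries have their centres in $S$ and their leaves in $X$. A monochromatic cherry $xsy$ has defect $f(x)+f(y)\in A+A$.

Fix a switch basis $\cM$ and a set $R$ consisting of one uncovered vertex from each fibre. Let $Z$ be the set of vertices of $X$ outside $\cM$ and $R$, so $|Z|\ge n-O(r)$.

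\begin{lemma}\label{lem:complete}
Suppose $S$ is covered by disjoint stars with leaves in $Z$ and total defect $z$. There is an even-coloured copy of $F$ in each of the following cases.
\begin{enumerate}
\item[(i)] $D=\emptyset$, $z=0$, and the stars not having $d$ leaves can be assigned to vertices of $F$ of the corresponding degrees with pairwise disjoint closed neighbourhoods.
\item[(ii)] $D\ne\emptyset$, $z\in A+A$, and every star has $d$ leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), first place the exceptional stars at their assigned vertices, and discard the $O(r)$ sites within distance two of these. In both cases, place each star with $d$ leaves at a site, and each switch of $\cM$ at two sites. Any bijection $\pi$ extending this placement carries $\cM$ and satisfies
\[
\psi(\pi(F))=z+\sum_{v\in D}f(\pi(v)).
\]
By~\eqref{eq:flip}, this proves (i).

For (ii), write $z=a+a'$ with $a,a'\in A$. Let $P_0$ be the set of images of the vertices of $D$ placed so far, and let $p=|D|-|P_0|$. Let $P\subseteq R$ represent the values that occur an odd number of times in the list consisting of $a$, $a'$ and $f(x)$ for $x\in P_0$. As $|D|$ is even, $|P|\equiv p\pmod 2$. If $|D|\le\eps n/(2\Delta^2)$, then $P_0=\emptyset$ and $|P|\le2\le p$. Otherwise $|P|\le r\le p$.

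More than $r$ vertices of even degree remain unplaced, so more than $p+r$ vertices of $X$ are unused. We can thus enlarge $P$ to size $p$ by repeatedly adding two unused vertices from a common fibre. Map the rest of $D$ onto $P$ and complete $\pi$ arbitrarily. Then $\psi(\pi(F))=0$.
\end{proof}

Our last auxiliary result is a sumset estimate. We use Kneser's theorem (see~\cite{TV}): if $H$ is the stabiliser of $A+A$, then $|A+A|\ge2|A+H|-|H|$.

\begin{lemma}\label{lem:sumset}
If $A+A$ is not a subgroup of $\Gamma$, then $|A+C|\le\frac3{14}r^2$.
\end{lemma}

\begin{proof}
Let $B=A+A$ have stabiliser $H$, and let $A$ meet $j$ cosets of $H$. In characteristic two, the sum of a nonempty set of at most three elements with itself is a subgroup. Hence $j\ge4$, and $|B|\ge(2j-1)|H|\ge\frac74|A|$.

Every element $a_1+a_2+a_3$ of $A+B$ has at least three representations $a+b$ with $a\in A$ and $b\in B$. Indeed, if the $a_i$ are distinct we may take $a$ to be any of them, and otherwise any element of $A$. Since $B\subseteq C$,
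\[
|A+C|\le\tfrac13|A||B|+|A|(r-|B|)\le\tfrac47|B|\big(r-\tfrac23|B|\big)\le\tfrac3{14}r^2.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Here $n$ is even and $d=2$. Let $r=\rho(n)-1$, and suppose $\phi$ has no even-coloured copy of $F$. We have $r=\Theta(\sqrt n)$ and $n>2^t(r+1-2^t)$ for every $t\ge0$. Some power of two lies between $(r+1)/3$ and $2(r+1)/3$, so $n>\frac29r^2$.

\paragraph{Finding a subgroup.}
Take a maximal family of disjoint cherries, each of defect zero, with leaves in $Z$. By Lemma~\ref{lem:complete}, it misses some $s\in S$. The map $g(x)=\partial(sx)\in A+C$ is then injective on the set $Z_0$ of unused vertices of $Z$, and $|Z_0|\ge n-O(r)$.

As $\frac29>\frac3{14}$, Lemma~\ref{lem:sumset} shows that $H=A+A$ is a subgroup. Its order $h$ is a power of two. Let $T=H+C$ consist of $m$ cosets of $H$; below, a coset means one of these. Since $A\subseteq H\subseteq C$,
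\begin{equation}\label{eq:tight}
n-O(r)\le|A+C|\le|T|=hm\le h(r+1-h)<n.
\end{equation}
Thus $h,m=\Theta(r)$ and $r+1-h-m=O(1)$. The coset $H$ contains the $\psi$-values of at least $h$ colours, and each other coset that of at least one. Consequently,
\begin{equation}\label{eq:colours}
\text{$H$ accounts for $h+O(1)$ colours, and every other coset for $O(1)$ colours.}
\end{equation}
Comparing~\eqref{eq:tight} with $|A+C|\le h+|A|(r-h)$ also gives $|A|\ge h-O(1)$.

Suppose $g$ is injective on a set $Y\subseteq X$ of size $n-O(r)$. Call a coset \emph{$Y$-rich} if at least $2h/3$ of its elements lie in $g(Y)$. By~\eqref{eq:tight}, all but $O(1)$ cosets are $Y$-rich. An element of the sum of two such cosets, possibly equal, has at least $h/3$ representations $g(a)+g(b)$ with $a,b\in Y$, and each vertex occurs in at most two. We obtain:
\begin{itemize}
\item[$(*)$] Every nonzero element of a sum of two $Y$-rich cosets, and in particular of $H$, equals $g(a)+g(b)$ for distinct $a,b\in Y$ avoiding any four given vertices.
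\end{itemize}

\paragraph{Extending $f$.}
We claim that for each $u\in S\setminus\{s\}$ there is an element $f(u)\in H$ with $\psi(ux)=f(u)+f(x)$ for all but $O(r)$ vertices $x\in X$.

Greedily cover $S\setminus\{s,u\}$ by disjoint monochromatic cherries with leaves in $Z$. Let $\eta\in H$ be their total defect, and let $Y$ be the set of unused vertices of $Z_0$. Suppose that $x,y\in Y$ are distinct, and that $\partial(ux)$ and $\partial(uy)$ lie in the same coset or both lie in $Y$-rich cosets. Then $\partial(ux)+\partial(uy)=\eta$. Otherwise we could add the cherry $xuy$, cancel the total defect with a cherry at $s$ by $(*)$, and apply Lemma~\ref{lem:complete}.

Some three vertices of $Y$ have their values $\partial(ux)$ in one coset. Adding the three resulting equations gives $\eta=0$. Hence, on $Y$, the map $x\mapsto\partial(ux)$ takes at most one value in each coset, and at most one in the union of the rich cosets. In particular it takes $O(1)$ values.

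If $x\in Y$ and $\partial(ux)\notin H$, then $\psi(ux)$ lies in the same coset as $\partial(ux)$, and so has $O(1)$ possible values by~\eqref{eq:colours}. The same then holds for $f(x)=\partial(ux)+\psi(ux)$. Each fibre contains at most $r$ vertices of $Y$, because $g$ is injective there. Thus $\partial(ux)\in H$ for all but $O(r)$ vertices $x\in Y$, and their common value is the required $f(u)$.

\paragraph{Controlling the remaining edges.}
For $u,v\ne s$, put $g(u)=\psi(su)+f(u)$ and $\delta(uv)=\psi(uv)+f(u)+f(v)$. These are elements of $T$. Call $uv$ \emph{regular} if $\delta(uv)=0$; all edges inside $X$ are regular. We claim:
\begin{itemize}
\item[$(**)$] If $0\le j\le2$ and $ab,e_1,\dots,e_j$ are disjoint edges avoiding $s$, with $ab$ regular, then $g(a)+g(b)\ne\sum_i\delta(e_i)$.
\end{itemize}
Choose a switch basis avoiding these edges and place it at sites. Place $s$ at a site, with neighbours $a$ and $b$. Place each $e_i$ at a site and one of its neighbours, and each remaining vertex of $S$ at its own site. There are $O(r)$ unplaced vertices of $F$ adjacent to preimages of $S$. By the previous step, we can map them greedily into $X$ so that the new edges at $S$ are regular. Complete $\pi$ arbitrarily. Every edge of $\pi(F)$ other than $sa$, $sb$ and the $e_i$ is regular, so $\psi(\pi(F))=g(a)+g(b)+\sum_i\delta(e_i)$. Now $(**)$ follows from~\eqref{eq:flip}.

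The case $j=0$ shows that $g$ is injective on $X$. By $(*)$ and the case $j=2$, two disjoint edges whose $\delta$-values lie in $X$-rich cosets have equal $\delta$-values. Obtain $X'$ from $V$ by deleting $s$ and the ends of one such edge, if one exists. On the edges of $X'$ the map $\delta$, and hence $\psi$, takes values in $O(1)$ cosets. Using~\eqref{eq:colours} and $\gamma(X)\ge|A|-1$, we get
\[
\dim W(X')\le\dim W+\log_2h+O(1),\qquad \gamma(X')\le h+O(1)\le\gamma(X)+O(1).
\]
Since $\Phi(X)\le\Phi(X')$, it follows that $|S|=O(\log r)$. Thus $g(X)$ misses only $O(\log r)$ elements of $T$, and every coset, including $H$, is $X$-rich. By $(*)$ and the case $j=1$, every edge avoiding $s$ is regular.

Finally, $|T|<n$ and both numbers are even, so $|T|\le n-2$. Hence $g(a)=g(b)$ for two distinct vertices $a,b\ne s$, contradicting $(**)$. Together with Proposition~\ref{prop:upper}(i), this proves (a).
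\end{proof}

\section{Other spanning graphs}\label{sec:other}

We keep the setting of Sections~\ref{sec:tool} and~\ref{sec:aux}, with $r\le cn$ arbitrary.

\subsection{Stars and null systems}

We first show that even degrees other than two present no obstacle.

\begin{lemma}\label{lem:star}
Let $s\in S$, let $0\le j\le\Delta$ be even with $j\ne2$, and let $Y\subseteq X$ have more than $10r+\Delta$ vertices. There is a star of defect zero with centre $s$ and $j$ leaves in $Y$.
\end{lemma}

\begin{proof}
Since $j$ is a possibly empty sum of fours and sixes, it suffices to treat $j\in\{4,6\}$ when $|Y|>10r$. For $w\in A+A$, call $\{x,y\}\subseteq Y$ a \emph{$w$-pair} if $xsy$ is a monochromatic cherry of defect $w$. Whenever there are no five disjoint $w$-pairs, mark at most eight vertices meeting all of them.

More than $2r$ vertices are unmarked, so three of them, $x,y,z$, send the same colour to $s$. For each $w$ among $f(x)+f(y)$, $f(y)+f(z)$ and $f(z)+f(x)$ there are five disjoint $w$-pairs. Two disjoint pairs of the first kind settle $j=4$. For $j=6$, greedily choose three disjoint pairs, one of each kind.
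\end{proof}

A \emph{null system} is a nonempty family of disjoint cherries with total defect zero. Take a largest family $\mathcal N$, possibly empty, of disjoint cherries with leaves in $Z$ and total defect zero. Let $S'\subseteq S$ and $Z'\subseteq Z$ be the uncovered vertices, and put $k=|S'|$. Then $|Z'|\ge n/2$, and $S'\cup Z'$ contains no null system. To bound $k$ we use a special case of a theorem of Janzer.

\begin{theorem}[Janzer~{\cite[Theorem~3.1]{Janzer}}]\label{thm:janzer}
For every $\ell\ge2$ there is $M_\ell$ with the following property. Let $G$ be a graph with $N$ vertices and at least $M_\ell N^{1+1/\ell}$ edges. Suppose that, under a symmetric relation on $E(G)$, each edge is related to at most three of the edges at any given vertex. Then $G$ has a $2\ell$-cycle no two of whose edges are related.
\end{theorem}

\begin{lemma}\label{lem:few}
We have $k<n^{\eps/2}$. If $r\le cn^{2/3}$, then $k\le1$.
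\end{lemma}

\begin{proof}
For the second statement, suppose $s,u\in S'$ are distinct. There are disjoint sets $Y_s,Y_u\subseteq Z'$ of size at least $n/(5r)$ that are joined monochromatically to $s$ and $u$ respectively. As $|Y_s||Y_u|>r$, two distinct pairs $(x,y),(x',y')\in Y_s\times Y_u$ satisfy $f(x)+f(y)=f(x')+f(y')$. The cherries $xsx'$ and $yuy'$, omitting one if its leaves coincide, form a null system. This is a contradiction.

For the first, suppose $S_0\subseteq S'$ has size $p=\lceil n^{\eps/2}\rceil$. For each $s\in S_0$, pair up all but at most $r$ vertices of $Z'$ so that each pair forms a monochromatic cherry with $s$. Let $\Omega=Z'\times A$. Partition all but at most $p|A+A|$ elements of $\Omega$ into \emph{blocks} of size $p$, on each of which $(x,a)\mapsto f(x)+a$ has a constant value. As $|A+A|\le\min\{r,|A|^2\}\le|A|\sqrt r$, only $o(|\Omega|)$ elements are left out. The number $N$ of blocks satisfies $N\le|\Omega|/p\le n^2$.

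For each chosen cherry $xsy$ and each $a\in A$, join the blocks of $(x,a)$ and $(y,a)$, if both exist, by an edge labelled $xsy$. This multigraph has at least $p|\Omega|/4$ edges. The defect of a label is the sum of the values of its two blocks, so a cycle with pairwise disjoint labels gives a null system.

At a given block, at most $p$ edges have labels with a given centre. At most $2p$ have labels with a given leaf, since the leaf lies in at most $p$ chosen cherries, and the value of the block leaves at most two choices of $a$ for each. Say that two edges \emph{clash} if they share a block and their labels intersect. Each edge clashes with at most $10p$ edges, itself included. We can therefore keep at least $|\Omega|/40\ge pN/40$ edges, no two of which clash.

A loop or two parallel edges among them would give a null system, so they form a simple graph. The labels at any one block are disjoint, so any cherry meets at most three of them. Fix $\ell>4/\eps$, so that $N^{1/\ell}=o(p)$. Theorem~\ref{thm:janzer} now gives a cycle with pairwise disjoint labels, a contradiction.
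\end{proof}

\begin{lemma}\label{lem:count}
For every $B\subseteq\Gamma$, at most $256k^4|B|$ matchings of four edges between $S'$ and $Z'$ have defect in $B$.
\end{lemma}

\begin{proof}
Otherwise more than $256$ matchings $\{s_ix_i:i\in[4]\}$ have the same vertices $s_1,\dots,s_4$ and the same defect. Give the vertices of $Z'$ independent uniform indices in $[4]$, and keep a matching if each $x_i$ has index $i$. Each is kept with probability $1/256$, so in some outcome two are kept. Their symmetric difference is a null system.
\end{proof}

\subsection{Chains of cherries}

The next proposition is the main step towards the linear bound. We use Pl\"unnecke's inequality (see~\cite{TV}) in the form $|4A|\le|A+A|^4/|A|^3$.

\begin{proposition}\label{prop:chain}
If $r=\lfloor cn\rfloor$, then $S$ can be covered by disjoint cherries with leaves in $Z$ and total defect in $A+A$.
\end{proposition}

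\begin{proof}
It suffices to cover $S'$ using leaves in $Z'$. By Lemma~\ref{lem:few}, we may assume $1\le k\le n^{0.01}$. We consider only edges between $S'$ and $Z'$. Call a colour, and each of its edges, \emph{spread} if these edges contain a matching of size seven.

By K\H{o}nig's theorem, each other colour has a vertex cover of size at most six; delete from $Z'$ the vertices in these covers. Also, for each $w\in A+A$ that is the defect of a cherry in $S'\cup Z'$, choose one such cherry and delete its leaves. The remaining set $Z_1$ has size at least $n/2-8r$ and satisfies the following.
\begin{itemize}
\item[(P1)] Each colour that is not spread joins $Z_1$ to at most six vertices of $S'$.
\item[(P2)] Cherries with leaves in $Z_1$ and the same defect $w\in A+A$ have the same centre.
\end{itemize}
For (P2), such a cherry must share its centre with the cherry chosen for $w$, as the two would otherwise form a null system.

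For $s\in S'$ and a colour $i$, call $\{x\in Z_1:\phi(sx)=i\}$ a \emph{class} if it is nonempty. By (P1), the colours that are not spread give at most $6r$ classes.

\medskip\noindent\underline{Case 1}: At most $r/k$ colours are spread.

There are then at most $7r$ classes. Repeatedly delete a vertex that is the last remaining member of some class. This leaves a set $Y$ with $|Y|\ge n/3$. Write $S'=\{s_1,\dots,s_k\}$. For each $i$ there is a permutation $\sigma_i$ of $Y$ without fixed points such that every cherry $xs_i\sigma_i(x)$ is monochromatic. Let $p_i(x)$ be the number of $y\in Y$ with
\[
f(y)+f(\sigma_i(y))=f(x)+f(\sigma_i(x)).
\]
The sum $\sum_{x\in Y}1/p_i(x)$ counts the distinct defects of these cherries at $s_i$. By (P2), $\sum_i\sum_{x\in Y}1/p_i(x)\le r$.

Choose $x_0\in Y$ uniformly at random and put $x_i=\sigma_i(x_{i-1})$. Every $x_i$ is uniform on $Y$, so for some choice of $x_0$,
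\[
\sum_{i=1}^k\frac1{p_i(x_{i-1})}\le\frac r{|Y|}\le\frac14.
\]
The $j$th smallest of the numbers $p_i(x_{i-1})$ is then at least $4j$. Process the indices $i$ in increasing order of these numbers, choosing for each a cherry $ys_i\sigma_i(y)$ of defect $f(x_{i-1})+f(x_i)$. Each earlier cherry excludes at most four values of $y$, so the cherries can be chosen disjoint. Their total defect is $f(x_0)+f(x_k)\in A+A$.

\medskip\noindent\underline{Case 2}: More than $r/k$ colours are spread.

Any two disjoint spread edges can be \emph{doubled}, that is, extended to a matching of size four by adding one edge in the colour of each. Indeed, three edges meet at most six edges of a matching. In a doubled pair the colours cancel, so the defect is the sum of $f$ over its four vertices in $Z'$.

\paragraph{Bounding the number of fibres.}
Each pair of spread colours gives a different doubled pair, with defect in $4A$. Lemma~\ref{lem:count} and Pl\"unnecke's inequality yield
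\[
\frac{r^2}{4k^2}\le256k^4|4A|\le\frac{256k^4r^4}{|A|^3}.
\]
Thus $|A|^3\le1024k^6r^2$, and so $|A|\le n^{0.7}$.

\paragraph{Cleaning the fibres.}
For a fibre $\alpha$, let $b(\alpha)\in S'$ be a vertex sending the most spread edges to $\alpha$. Let $a_\alpha$ be the largest number sent by any other vertex of $S'$, or zero if $k=1$. At least $a_\alpha(a_\alpha-1)$ pairs of disjoint spread edges end in $\alpha$. Doubling such a pair gives a matching with defect in $A+A$, and each matching arises from at most six pairs. By Lemma~\ref{lem:count}, $\sum_\alpha a_\alpha(a_\alpha-1)=O(k^4r)$. Hence $\sum_\alpha a_\alpha^2=O(k^4r)$, and the Cauchy--Schwarz inequality gives
\[
k\sum_\alpha a_\alpha=O\big(k^3\sqrt{r|A|}\big)=o(n).
\]

For every fibre $\alpha$, delete from $Z_1$ the vertices of $\alpha$ that receive a spread edge from a vertex other than $b(\alpha)$. This removes $o(n)$ vertices. Then repeatedly delete the last member of a class whose colour is not spread, or all of a fibre with fewer than $n^{0.1}$ vertices remaining. This removes at most $6r+n^{0.8}$ more, and leaves a set $Y$ with $|Y|\ge n/3$. Call a fibre \emph{live} if it meets $Y$, and write $f(\alpha)$ for the value of $f$ on $\alpha$.

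For $s\in S'$, let $Y_s$ be the set of $x\in Y$ for which $sx$ is not spread. There is a permutation $\sigma_s$ of $Y_s$ without fixed points such that every cherry $xs\sigma_s(x)$ is monochromatic. Say that $s$ is \emph{available} at a live fibre $\alpha$ if $Y_s$ contains at least half of $\alpha\cap Y$. Every $s\ne b(\alpha)$ is available at $\alpha$. As $n^{0.1}/2>4k$, we have:
\begin{itemize}
\item[(P3)] If $s$ is available at $\alpha$, then there is a cherry at $s$ that avoids any $2k$ given vertices of $Z'$ and has defect $f(\alpha)+f(\alpha')$ for some live fibre $\alpha'$.
\end{itemize}

\paragraph{Starting the chain.}
We find live fibres $\alpha,\beta$ and at most two disjoint cherries, with total defect $f(\alpha)+f(\beta)$, such that every uncovered vertex of $S'$ is available at $\alpha$. If all of $S'$ is available at some live fibre $\alpha$, take $\beta=\alpha$ and no cherries.

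Otherwise more than half of the vertices $x\in Y$ lie on a spread edge $sx$. For each, fix a disjoint edge $s'x'$ of the same colour. Since $k^2|A|=o(n)$, four such vertices have the same triple $(s,s',f(x'))$. If two of them, $x$ and $y$, send the same colour to $s$, take the cherry $xsy$. If not, the four vertices $x'$ are distinct. Fixing one $x$, we can then choose another of the four, $y$, with $y\ne x'$ and $y'\ne x$, and take the disjoint cherries $xsy$ and $x's'y'$. In both situations the total defect is $f(x)+f(y)$. Let $\alpha$ and $\beta$ be the fibres of $x$ and $y$. The vertex $s=b(\alpha)$ is covered, as required.

\paragraph{Completing the chain.}
While at least two vertices of $S'$ are uncovered, one of them is available at $\beta$. Cover it using (P3), and replace $\beta$ by the new live fibre. The total defect is still $f(\alpha)+f(\beta)$. If one vertex remains, it is available at $\alpha$, and we cover it by applying (P3) there. The final defect lies in $A+A$.
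\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
First let $r=\lfloor cn\rfloor$. If $d\ge4$, repeated use of Lemma~\ref{lem:star} covers $S$ by disjoint stars of defect zero, each with $d$ leaves in $Z$. Lemma~\ref{lem:complete} then gives an even-coloured copy of $F$. If $d=2$ and $D\ne\emptyset$, we get one from Proposition~\ref{prop:chain} and Lemma~\ref{lem:complete}(ii). In these cases $\ro nF>cn$, which proves both (b) and (c).

It remains to consider $d=2$ and $D=\emptyset$. For (b), take $r=\lfloor cn^{2/3}\rfloor$, so that $k\le1$ by Lemma~\ref{lem:few}. For (c), take $r=\lfloor cn\rfloor$, so that $k<n^{\eps/2}$. In either case the hypothesis gives $k$ vertices of $F$, of even degree other than two, with disjoint closed neighbourhoods. By Lemma~\ref{lem:star}, we can cover $S'$ by disjoint stars of defect zero that have these degrees and leaves in $Z'$. Together with $\mathcal N$, they satisfy Lemma~\ref{lem:complete}(i), and we obtain an even-coloured copy of $F$.
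\end{proof}

\section{Concluding remarks}\label{sec:conc}

\paragraph{Nearly $2$-regular graphs.}
Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} determine the order of $\ro nF$ for every admissible $F$ without isolated vertices, except when all degrees are even and the number $j$ of vertices of degree other than two satisfies $2\le j<n^\eps$. For fixed $j\ge2$ we only know that the answer is $\Omega(n^{2/3})$ and $O(n^{1-1/(j+2)})$. The same gap occurs for almost spanning cycles.

\begin{question}
For fixed $j\ge2$ and $n\equiv j\pmod2$, what is the order of $\ro n{C_{n-j}}$?
\end{question}

\paragraph{Hamilton paths.}
We have not optimised the constant in Corollary~\ref{cor:path}, and our method is unlikely to give the best one.

\begin{question}
Is $\ro n{P_n}=(\frac12+o(1))n$ for odd $n$?
\end{question}

\paragraph{Small orders.}
The proof of Theorem~\ref{thm:main}(a) needs $n$ to be large. We do not know whether $\ro n{C_n}=\rho(n)$ holds for every even $n\ge4$.

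\end{document}
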